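\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\bh}{\bm{h}}
\newcommand{\bhh}{\hat{\bm{h}}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bHh}{\hat{\bm{H}}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bI}{\bm{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Capacity Scaling with Training and Limited Feedback for Multi-Antenna Channels with an Arbitrary Doppler Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multi-antenna downlink whose channel must be learned over the forward link and reported over a feedback link of limited rate. There are $N$ transmit antennas and $K$ receivers. The signal-to-noise ratio is fixed, and the Rayleigh fading is stationary with an arbitrary Doppler spectrum $S$. Our upper bounds hold for all training, feedback, and coding strategies. For $K\le N$, with $K$ at most of the order of the coherence time $L$, we determine the sum capacity for every $S$ up to a polylogarithmic factor. It is governed by the peaks of $S$, and not by $L$ alone. When $N$ and $K$ are proportional to $L$ and the total feedback rate is fixed, the sum capacity has exact order $L^{1/2}$ for Gauss--Markov and flat spectra, $L^{2/3}$ for the Clarke--Jakes spectrum, and $L^{1/(2-\alpha)}$ for a peak of order $\alpha$. With Clarke--Jakes fading and $L^2$ antennas, one nat of feedback per symbol, shared by all users, supports a sum rate of order $L$. For a single user the capacity is $\log\int S\min\{S,N\}$ to first order. It is therefore bounded in $N$ if and only if $S$ is square integrable, and it grows as $\log\log N$ with Clarke--Jakes fading.
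\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ large} transmit array can serve many users at once if it knows their channels. Without reciprocity, the users must measure those channels and feed them back before they change. The resulting loss has been analyzed for many particular schemes \cite{love08,jindal06,caire10,kobayashi11}. Santipach and Honig \cite{SH10} optimized training and feedback jointly for single-user beamforming over block fading, and found that the coherence time $L$ restricts their scheme to about $L/\log L$ antennas. They left open the capacity over all schemes, which they expected to obey a similar restriction, and the scaling with coherence time in the multi-user downlink.

Here we address both questions for stationary Rayleigh fading with an arbitrary Doppler spectrum $S$. No terminal has prior channel knowledge, and the feedback is limited only by its total rate $r$. In particular, the upper bounds allow adaptive training, nonlinear precoding, and feedback of channel outputs. The signal-to-noise ratio (SNR) is fixed, while all other parameters may vary.

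The main result (Theorem~\ref{general}) expresses the sum capacity, up to logarithmic factors, through one explicit function of $S$. This function is the beamforming gain that a user can obtain with a given feedback rate. For spectra with power-law peaks the logarithmic factors disappear. If the numbers of antennas and users are proportional to $L$, and the highest peak of $S$ behaves as $|f-f_0|^{-\alpha}$, then the sum capacity has order
\begin{equation}
 \big(r^{1-\alpha}L\big)^{1/(2-\alpha)} .
\end{equation}
For fixed $r$ this gives $L^{1/2}$ for the Gauss--Markov model and $L^{2/3}$ for the isotropic scattering model of Clarke and Jakes \cite{clarke68}. These two standard models thus have different capacity exponents at the same coherence time. The reason is that a narrow band at a spectral peak holds a disproportionate share of the power and changes very slowly. The users should feed back that band and ignore the rest of the channel.

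For a single receiver, cooperative over its antennas, we find the capacity to first order (Theorem~\ref{single}). It stays bounded as transmit antennas are added exactly when the fading autocorrelation is square summable. The Clarke--Jakes autocorrelation is not, so in that model the coherence time places no limit on the number of useful antennas.

The closest earlier converse is due to Chen \cite{chen17}. For one user and block fading, with a second- or fourth-moment input constraint, he showed that infinitely many antennas give only a finite capacity. Theorem~\ref{single} identifies the stationary channels for which this remains true. Converses for the downlink with imperfect channel knowledge \cite{LSW,DJ16,CYE13} concern high SNR with a fixed number of users, and take the quality of that knowledge as given. Temporal correlation has been used to compress feedback in \cite{huang09}, and the predictability of band-limited fading at high SNR is exploited in \cite{caire10}. Rate-distortion limits for feedback with finite training appear in \cite{chen26}. The integral $\int S^2$ also arises in low-SNR capacity without feedback \cite{seth09}. We know of no earlier sum capacity converse that shows how the Doppler spectrum and the feedback rate interact.

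Our converse uses Sato's observation that only the marginal channels of the users matter \cite{sato78}. Couplings of fading distributions have been used for this purpose in \cite{lin17}, and transportation inequalities entered network converses in \cite{PW16}. We couple the users so that they all see small perturbations of one common channel, and then bound the information in the perturbations by a Gaussian width \cite{vitale96,mourtada}.

Section~\ref{model} gives the model. Section~\ref{p2p} treats Multi-Input Single-Output (MISO) and Multi-Input Multi-Output (MIMO) links, and Section~\ref{bc} treats the downlink. Section~\ref{concl} concludes, and the longer proofs are in the Appendix.

\section{System Model}
\label{model}

The output of receive antenna $i$ at time $t$ is
\begin{equation}
 y_i(t)=\bh_i(t)\bx(t)+z_i(t),\qquad 1\le i\le K,\quad 1\le t\le n,
\end{equation}
where $\bx(t)\in\mathbb{C}^N$ and the noise samples are independent $\mathcal{CN}(0,1)$ variables. The row vectors $\bh_i(t)$ form a $K\times N$ matrix $\bH(t)$. Its entries are independent, zero-mean, circularly symmetric, stationary Gaussian processes with autocorrelation
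\begin{equation}
 R(j)=\int S(f)\me^{2\pi \mathrm{i}jf}\,df,\qquad R(0)=1 .
\end{equation}
Frequency integrals are over the circle $\mathbb{R}/\mathbb{Z}$, and $|E|$ is the measure of a set $E$ of frequencies. All terminals know $S$.

\subsection{Training, Feedback, and Capacity}

The terminals share a random variable $U$. The users have independent uniform messages $W=(W_1,\dots,W_K)$. After time $t$ the transmitter receives a discrete feedback symbol $F(t)$, which may be any function of $U$ and of all outputs up to time $t$. The input $\bx(t)$ is a function of $W$, $U$, and the earlier feedback. User $i$ decodes $W_i$ from $U$, the transcript $F=(F(1),\dots,F(n))$, and its own outputs. The constraints are
\begin{gather}
 H(F\mid U)\le nr, \label{fb}\\
 \frac1n\sum_t E\|\bx(t)\|^2\le\rho, \label{p2}\\
 \frac1n\sum_t E\|\bx(t)\|^4\le2\rho^2 . \label{p4}
\end{gather}
The fourth-moment constraint, of the kind used in \cite{MG02,chen17}, admits Gaussian signals of constant power but limits bursts. Theorem~\ref{peak} does not need it.

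The sum capacity $C$ is the supremum of the sum rates achievable with vanishing error probabilities. We write $C_{\rm co}\ge C$ for the capacity when one receiver has all $K$ outputs. Rates are in nats.

Constraint \eqref{fb} covers fixed- and variable-length feedback. It also covers the accounting of \cite{SH10}, in which each feedback bit silences the forward link for $\mu$ symbols, so that $r\le(\log2)/\mu$. Our schemes use a separate feedback link, on which each user sends variable-length reports about its own outputs only.

We write $X\lesssim Y$ if $X\le cY$ for a constant $c$ that depends only on $\rho$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

\subsection{Beamforming Gain}

For a threshold $\theta\ge0$ define
\begin{equation}
 \eps(\theta)=\int_{S>\theta}S,\qquad
 \gamma(\theta)=\int_{S>\theta}S\min\{S,N\},\qquad \Gamma=\gamma(0),
\end{equation}
and for a per-user feedback rate $b$ define
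\begin{equation}
 G(b)=\inf_{\theta\ge0}\{b\theta+\gamma(\theta)\}. \label{G}
\end{equation}
The two terms correspond to the two bottlenecks. Training limits the gain from the part of the spectrum above $\theta$ to about $\gamma(\theta)$. Each nat of feedback about the remaining part buys a gain of at most $\theta$.

Since $\Gamma-\gamma(\theta)\le\theta$, we have $G(b)=\Gamma$ for $b\ge1$. When $k$ users share the feedback link we therefore set $b_k=\min\{1,r/k\}$, so that $G(b_k)=G(r/k)$.

\section{MISO and MIMO Channels}
\label{p2p}

\subsection{Capacity Bounds}

We begin with two lemmas that are also used for the downlink. A \emph{causal filter} is the boundary value of a bounded analytic function on the unit disc, evaluated at $\me^{-2\pi\mathrm{i}f}$. It is \emph{strictly causal} if that function vanishes at the origin.

In the following scheme, $k$ users listen to random pilots on $m$ antennas. Each user applies a filter $\psi$ and occasionally reports a random projection of the result. The transmitter applies a filter $\kappa$ to the reports and beamforms along its output.

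\begin{lemma}
\label{ach}
Let $1\le k\le K$, $1\le m\le N$, and $b=b_k$. Let $\psi$ and $\kappa$ be nonzero causal filters, with $\kappa$ strictly causal, and put $\Phi=\psi\kappa$. Let
\begin{equation}
 g=\frac{m\left|\int\Phi S\right|^2}{Q},\qquad
 Q=\int|\Phi|^2(S+m)+\frac mb\int|\psi|^2(S+m)\int|\kappa|^2 . \label{gain}
\end{equation}
There is a constant $c>0$, depending only on $\rho$, such that for $0<\eta\le1/2$,
\begin{equation}
 C\ge(1-2\eta)\,k\log\left(1+c\eta^2g/k\right)-1. \label{rate}
\end{equation}
In particular, $1+C\gtrsim k\log(1+g/k)$. The same bounds hold with $g=b(\Gamma/4-1)^+$.
\end{lemma}

The proof is in Appendix~\ref{a_ach}. The next lemma limits the received power under any training strategy. Write the fading as a sum of two independent processes with spectra $S\,1\{S>\theta\}$ and $S\,1\{S\le\theta\}$, and let $\bH_\theta$ be the first of them.

\begin{lemma}
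\label{energy}
For every protocol, at any feedback rate,
\begin{equation}
 \frac1n\sum_tE\|\bH_\theta(t)\bx(t)\|^2\lesssim\gamma(\theta)+K\eps(\theta).
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{a_energy}. Together the lemmas give the following bounds.

\begin{theorem}
\label{single}
Let $C_0=\log(1+\Gamma/K)$. For all $S$, $N$, $K$, and $r>0$,
\begin{equation}
 C_0-2\log(2+C_0)-c_1\le\frac CK\le\frac{C_{\rm co}}K\le C_0+c_2,
\end{equation}
where $c_2$ depends only on $\rho$, and $c_1$ only on $\rho$ and $b_K$.
\end{theorem}

\begin{IEEEproof}
Let $Y$ collect all outputs. Each noise sample is independent of the current input, the fading, and the past, so $h(Y|W,U)\ge nK\log\pi\me$. By Lemma~\ref{energy} with $\theta=0$, the average output power per antenna is $\lesssim1+\Gamma/K$. The Gaussian bound on $h(Y|U)$ and Fano's inequality give the upper bound.

For the lower bound, use \eqref{rate} with $k=K$, $g=b_K(\Gamma/4-1)^+$, and $\eta=1/(2+C_0)$. Then $1+c\eta^2g/K\gtrsim\eta^2b_K(1+\Gamma/K)$ and $2\eta C_0\le2$.
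\end{IEEEproof}

\subsection{Asymptotic Behavior}

As $N\to\infty$, $\Gamma$ increases to $\int S^2=\sum_j|R(j)|^2$. Hence, for any fixed $K$ and $r>0$,
\begin{equation}
 \sup_NC_{\rm co}<\infty\iff\sup_NC<\infty\iff\sum_j|R(j)|^2<\infty .
\end{equation}
When the sum is finite, it plays the role that the block length plays in \cite{SH10,chen17}. When it is infinite, both capacities are asymptotic to $K\log\Gamma$.

The Clarke--Jakes spectrum with maximum Doppler shift $1/L$ is
\begin{equation}
 S(f)=\frac1{\pi\sqrt{L^{-2}-f^2}},\qquad|f|<1/L. \label{jakes}
\end{equation}
For fixed $L$, its $\Gamma$ has order $\log N$. The capacity is therefore asymptotic to $K\log\log N$, however small the positive feedback rate is.

\section{Multi-User Downlink}
\label{bc}

\subsection{Capacity Bounds}

Theorem~\ref{single} is useful when each user has a fixed feedback rate. When many users share one feedback link, the converse must account for both the feedback rate and the separation of the receivers.

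\begin{lemma}
\label{conv}
For $r\le K$ and every $\theta\ge0$,
\begin{align}
 C&\lesssim1+\sqrt{r(\theta+K)}+\gamma(\theta)+K\eps(\theta), \label{ca}\\
 C&\le K\log\left(1+\frac{r\theta/K+\gamma(\theta)}K\right)+cK, \label{cb}
\end{align}
where $c$ depends only on $\rho$. Even without constraint \eqref{p4},
\begin{equation}
 C\lesssim1+\sqrt{r(\theta+K)}+(N+K)\eps(\theta). \label{cc}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{a_conv}. To state the main result, define for a gain function $g(\cdot)$
\begin{equation}
 \Psi[g]=\max_{1\le k\le K}k\log\left(1+\frac{g(b_k)}k\right).
\end{equation}
This is the rate obtained by dividing power and feedback equally among the best number of users.

\begin{theorem}
\label{general}
Let $0<r\le K\le N$ and $\ell=\log(\me N/\min\{r,1\})$. For every Doppler spectrum,
\begin{equation}
 \Psi[G/\ell^3]\ \lesssim\ 1+C\ \lesssim\ 1+\Psi[G]+\sqrt{rK}. \label{main}
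\end{equation}
\end{theorem}

The proof is in Appendix~\ref{a_general}. The last term of \eqref{main} can be dropped when the number of users is at most of the order of the coherence time. To be precise, suppose that $\eps(K/A)\ge1/2$ for a constant $A\ge1$, and let the implied constants depend on $A$. Considering $\theta\ge K/A$ and $\theta<K/A$ in \eqref{G} shows that $G(b)\gtrsim bK$ for $b\le1$. The choice $k=\lceil\sqrt{rK}\rceil$ then gives
\begin{equation}
 \sqrt{rK}\lesssim1+\Psi[G]. \label{absorb}
\end{equation}
Since $\Psi[G/\ell^3]\ge\Psi[G]/\ell^3$, the two sides of \eqref{main} then differ by a factor $O(\ell^3)$.

\subsection{Asymptotic Behavior}

For the common fading models we can remove the logarithms. Fix $A\ge1$ and $0\le\alpha<1$; in this subsection constants may depend on both. We say that $S$ has \emph{coherence time $L$ and a peak of order $\alpha$} if, for some $f_0$,
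\begin{align}
 \int_ES&\le A(L|E|)^{1-\alpha}&&\text{for every set }E, \label{P1}\\
 \int_{|f-f_0|\le\delta}S&\ge A^{-1}(L\delta)^{1-\alpha}&&\text{for }0<\delta\le1/L. \label{P2}
\end{align}
A flat spectrum of width $1/L$ has $\alpha=0$, as does the Gauss--Markov process with $R(j)=(1-1/L)^{|j|}$. The spectrum \eqref{jakes} has $\alpha=1/2$ and $f_0=1/L$. In each case $A$ is an absolute constant.

\begin{theorem}
\label{peak}
Let $S$ have coherence time $L$ and a peak of order $\alpha$. Suppose that $L/A\le K\le N\le AL$ and $1/L\le r\le K$. For all sufficiently large $L$,
\begin{equation}
 1+C\asymp\big(r^{1-\alpha}L\big)^{1/(2-\alpha)},
\end{equation}
with or without constraint \eqref{p4}.
\end{theorem}

The proof is in Appendix~\ref{a_peak}. Because the capacity is a positive power of $r$, a feedback overhead that tends to zero costs an unbounded factor in rate. This differs from the single-user link of \cite{SH10}, where the optimal overhead tends to zero as $1/\log L$.

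The exponent $2/3$ for Clarke--Jakes fading with $r=1$ arises as follows. About $L^{2/3}$ users are served, and each tracks only a band of width $L^{-5/3}$ at the edge of its spectrum. That band holds a fraction $L^{-1/3}$ of the power and stays coherent for $L^{5/3}$ symbols. In this time the user can feed back about $L$ nats, enough for a coarse description of its $N$ coefficients. The beamforming gain is then $NL^{-1/3}\asymp L^{2/3}$, which offsets the division of power among the users.

For this spectrum we can also give the dependence on the number of antennas.

\begin{theorem}
\label{jakes_thm}
Let $S$ be given by \eqref{jakes}, with $L$ sufficiently large. For $0<r\le K\le\min\{N,L\}$,
\begin{equation}
 1+C\asymp1+\Psi[G_J],\qquad
 G_J(b)=\min\left\{N,\ L\log\left(1+\sqrt{Nb/L}\right)\right\}.
\end{equation}
In particular, for $r=1$ and $K=\lfloor L\rfloor$,
\begin{equation}
 C\asymp\begin{cases}(NL)^{1/3},&L\le N\le L^2,\\
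 L\log\left(2+\log(N/L^2)\right),&N\ge L^2.\end{cases} \label{jex}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{a_jakes}. By contrast, when $\alpha=0$, $r=1$, and $K\le L$, taking $\theta=AL$ in \eqref{cc} gives $C\lesssim\sqrt L$ for every $N$. Thus additional antennas can replace feedback under Clarke--Jakes fading, but cannot do so under Gauss--Markov fading.

\section{Conclusions}
\label{concl}

We have bounded the capacity of multi-antenna channels with limited feedback over all protocols and all Doppler spectra. With no more users than antennas, and at most of the order of the coherence time, the bounds determine the sum capacity up to logarithmic factors. In the regimes of Theorems~\ref{peak} and~\ref{jakes_thm} they determine it up to constants. Random pilots, linear filtering, scalar quantization, and matched beamforming attain these rates. The sum capacity exponent is set by the sharpest peak of the spectrum.

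Several questions remain. We have not found the leading constants or their dependence on the SNR. We do not know how much of the factor $\ell^3$ in Theorem~\ref{general} is necessary, or whether that theorem holds without \eqref{p4}. Our model also has no spatial correlation. Finally, the gains from a spectral peak require the fading to remain stationary for much longer than $L$ symbols, so their size in measured channels is a separate question.

\appendix

A \emph{standard} Gaussian vector or matrix has independent $\mathcal{CN}(0,1)$ entries. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Proof of Lemma~\ref{ach}}
\label{a_ach}

Replacing $\psi$ and $\kappa$ by their Fej\'er means, and using dominated convergence, we may assume that they have finitely many taps. We analyze the stationary version of the scheme, since start-up affects a bounded number of symbols. Only $m$ antennas and $k$ users are active. All random choices below are independent and are part of $U$. We omit the user index when possible.

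\subsubsection{Training}
Each slot is a pilot slot with probability $\eta$. In such a slot $\bx(t)=\sqrt{\rho/m}\,\bm a(t)$, where the entries of $\bm a(t)$ are independent and uniform on the unit circle. For any row vector $\bm u$,
\begin{equation}
 E[\bm u\bm a\bm a^\dag]=\bm u,\qquad
 E[|\bm u\bm a|^2\bm a\bm a^\dag]\preceq\|\bm u\|^2\bI+\bm u^\dag\bm u\preceq2\|\bm u\|^2\bI. \label{sketch}
\end{equation}
The user sets $\bm p(t)=\eta^{-1}\sqrt{m/\rho}\,y(t)\bm a(t)^\dag$ in pilot slots, and $\bm p(t)=0$ otherwise. Given the fading, the errors $\bm p(t)-\bh(t)$ are independent and have mean zero. By \eqref{sketch}, their covariances are at most $\eta^{-1}(2\|\bh(t)\|^2+m/\rho)\bI$. Hence $\bm u=\psi*\bm p$ satisfies
\begin{equation}
 \Delta^2:=E\|\bm u(t)\|^2\lesssim\eta^{-1}m\int|\psi|^2(S+m).
\end{equation}

\subsubsection{Feedback}
In each slot, with probability $\beta$, the user reports the scalar $\bm u(t)\bm c(t)$, where $\bm c(t)$ is distributed like $\bm a(t)$. It uses a uniform quantizer with step $\Delta$ and subtractive dither \cite{ziv85}. The quantization error $\delta(t)$ is independent of the input, has mean zero, and has variance at most $\Delta^2$. The index has a bounded second moment, so a prefix code describes it with mean length at most an absolute constant $c_0\ge1$ nats. Taking $\beta=b/c_0$ satisfies \eqref{fb}.

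The transmitter sets $\bm q(t)=\beta^{-1}(\bm u(t)\bm c(t)+\delta(t))\bm c(t)^\dag$ when there is a report, and $\bm q(t)=0$ otherwise. Given $\bh$ and $\bm u$, the errors $\bm q(t)-\bm u(t)$ are independent, have mean zero, and have covariances at most $\beta^{-1}(2\|\bm u(t)\|^2+\Delta^2)\bI$. The estimate $\bhh=\kappa*\bm q$ is known to both ends before slot $t$, because $\kappa$ is strictly causal.

Write $\bhh(t)=(\Phi*\bh)(t)+\bm\nu$. The preceding bounds show that, given the fading, $\bm\nu$ has mean zero and covariance at most $V\bI$. Here $V$ is a nonnegative constant plus a positive semidefinite quadratic form in the fading, and
\begin{equation}
 E[V]\lesssim\eta^{-1}\left(m\int|\Phi|^2+\frac mb\int|\psi|^2(S+m)\int|\kappa|^2\right). \label{EV}
\end{equation}
The Gaussian fourth-moment formula gives $E[\|\bh(t)\|^2V]\le2mE[V]$ and $\var[\bh(\Phi*\bh)^\dag]=m\int|\Phi|^2S$. Thus, with $\Lambda=c'mQ/\eta$ for a large enough constant $c'$,
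\begin{equation}
 E\|\bhh\|^2\le\Lambda,\qquad\var[\bh\bhh^\dag]\le\Lambda,\qquad
 \big|E[\bh\bhh^\dag]\big|^2=m^2\left|\int\Phi S\right|^2=\frac{\eta g}{c'}\Lambda. \label{moments}
\end{equation}

\subsubsection{Data}
In the other slots the transmitter sends $\bx=\sqrt{\rho/k}\sum_i\bm v_is_i$. The $s_i$ are symbols of independent standard Gaussian codebooks, and
\begin{equation}
 \bm v_i=\sqrt{\eta/\Lambda}\ \bhh_i^\dag\,1\{\|\bhh_i\|^2\le\Lambda/\eta\}.
\end{equation}
Since $\|\bm v_i\|\le1$, both \eqref{p2} and \eqref{p4} hold. Let $\mathcal A$ be the event that the slot carries data and $\|\bhh_i\|^2\le\Lambda/\eta$. User $i$ knows whether it occurs, and $P(\mathcal A)\ge(1-\eta)^2\ge1/4$.

If $\eta g<16c'$, then \eqref{rate} is trivial for small $c$. Otherwise \eqref{moments} and the Cauchy--Schwarz inequality give
\begin{equation}
 \big|E[\bh_i\bm v_i\mid\mathcal A]\big|^2\ge\frac{\eta^2g}{4c'},\qquad\var[\bh_i\bm v_i\mid\mathcal A]\le4 .
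\end{equation}
For $j\ne i$, $\bm v_j$ is independent of $\bh_i$, so $E[|\bh_i\bm v_j|^2\mid\mathcal A]\le4$. Given $\mathcal A$, the best linear estimate $\lambda y_i$ of $s_i$ therefore has mean squared error $\sigma^2\le(1+c\eta^2g/k)^{-1}$.

We decode with a Gaussian metric, as in \cite{LS02}. Sum, over the slots in which $\mathcal A$ occurs, the log ratio of the $\mathcal{CN}(\lambda y_i,\sigma^2)$ and $\mathcal{CN}(0,1)$ densities at the code symbol. For the transmitted codeword, this sum divided by $n$ tends to $P(\mathcal A)\log\sigma^{-2}$ by the ergodic theorem. For any other codeword, its exponential has mean one. Threshold decoding thus achieves the rate $P(\mathcal A)\log\sigma^{-2}$ for each user, which proves \eqref{rate}.

\subsubsection{Direct reports}
For the last claim, take $m=N$. In each pilot slot the user now reports, with probability $\beta$, the quantized output $y(t)$ itself. The transmitter sets $\bm q(t)=(\eta\beta)^{-1}\sqrt{N/\rho}\,(y(t)+\delta(t))\bm a(t)^\dag$ when there is a report, and $\bm q(t)=0$ otherwise. It uses $\bhh=\Phi*\bm q$ for a strictly causal $\Phi$. Now \eqref{EV} becomes $E[V]\lesssim(\eta b)^{-1}N\int|\Phi|^2$, and the rest of the argument holds with $Q=b^{-1}\int|\Phi|^2(S+N)$.

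Let $J=\int\log(1+S/N)\le1/N$. The Szeg\H{o}--Kolmogorov formula for the one-step prediction error of a process with spectrum $S+N$ gives
\begin{equation}
 \sup_\Phi\frac{|\int\Phi S|^2}{\int|\Phi|^2(S+N)}=1+N-N\me^J\ge1-NJ-\frac1N .
\end{equation}
Since $x-\log(1+x)\ge\frac14x\min\{x,1\}$, we have $N(1-NJ)\ge\Gamma/4$. Hence the supremum of $g$ is at least $b(\Gamma/4-1)$.

\subsection{Proof of Lemma~\ref{energy}}
\label{a_energy}

Split $\bH_\theta$ into independent parts $\bH_1$ and $\bH_2$, supported on the frequencies where $\theta<S\le N$ and where $S>\max\{\theta,N\}$. Let $S_1,S_2$ be their spectra and $\eps_1,\eps_2$ their powers, so that $\gamma(\theta)=\int S_1^2+N\eps_2$. It suffices to bound the two received powers separately. Put $q_t=(E\|\bx(t)\|^4)^{1/2}$, so that $\sum_tq_t^2\lesssim n$ and $\sum_tq_t\lesssim n$.

The usual net argument for Gaussian matrices gives, with an absolute constant $c$,
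\begin{equation}
 P\big(\|\bH_2(t)\|^2>c\,\eps_2(N+K+u)\big)\le\me^{-u},\qquad u\ge0. \label{opnorm}
\end{equation}
By Cauchy--Schwarz, $E\|\bH_2(t)\bx(t)\|^2\lesssim(N+K)\eps_2q_t$, as required.

For $\bH_1$, assume $\eps_1>0$ and let $R_1$ be its autocorrelation. Fix $t$. Condition on $U$, $W$, all other fading components, and the outputs before time $t$. These determine $\bx(1),\dots,\bx(t)$. Each input depends only on earlier observations, so the posterior of $\bH_1$ is the same as for a fixed sequence of inputs. Its rows are independent and Gaussian, and the posterior mean of $\bH_1(t)$ is
\begin{equation}
 \bHh=\sum_{s<t}\bm w_s\bm a_s .
\end{equation}
Here $\bm w_s\in\mathbb C^K$ is the standard Gaussian innovation at time $s$, and the row vector $\bm a_s$ is determined before $\bm w_s$. With $\bm A=\sum_s\bm a_s^\dag\bm a_s$, each row of $\bH_1(t)$ has posterior covariance $\eps_1\bI-\bm A$. Thus $\bm A\preceq\eps_1\bI$. For a fixed sequence of inputs the observations have covariance at least $\bI$, so the linear estimation formula gives
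\begin{equation}
 V:=\tr\bm A\le\sum_{s<t}|R_1(t-s)|^2\|\bx(s)\|^2. \label{V}
\end{equation}

We bound $\|\bHh\|$ by the method of mixtures \cite{delapena}. For a unit vector $\bm u$ and any fixed $\bm\xi\in\mathbb C^N$,
\begin{equation}
 E\exp\big(2\re(\bm u^\dag\bHh\bm\xi)-\bm\xi^\dag\bm A\bm\xi\big)=1 .
\end{equation}
Average over $\bm\xi\sim\mathcal{CN}(0,\bI/\eps_1)$. Using $\bm A\preceq\eps_1\bI$ and $\log\det(\bI+\bm A/\eps_1)\le V/\eps_1$, we obtain
\begin{equation}
 E\exp\left(\frac{\|\bm u^\dag\bHh\|^2}{2\eps_1}-\frac V{\eps_1}\right)\le1 .
\end{equation}
A union bound over a $\frac12$-net of the unit sphere, of size at most $25^K$, shows that
\begin{equation}
 P\big(\|\bHh\|^2>8V+8\eps_1(K\log25+u)\big)\le\me^{-u}.
\end{equation}
Now $E\|\bH_1(t)\bx(t)\|^2\le E[\|\bHh\|^2\|\bx(t)\|^2]+K\eps_1q_t$. By Cauchy--Schwarz and \eqref{V}, this is
\begin{equation}
 \lesssim q_t\sum_{s<t}|R_1(t-s)|^2q_s+K\eps_1q_t .
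\end{equation}
Sum over $t$, and use $2q_tq_s\le q_t^2+q_s^2$ and $\sum_j|R_1(j)|^2=\int S_1^2$.

\subsection{Proof of Lemma~\ref{conv}}
\label{a_conv}

We use two published inequalities.
\begin{itemize}
\item \emph{Talagrand} \cite{talagrand96}. Let $\omega$ be a standard complex Gaussian vector, and let $P$ be a law with finite relative entropy $d$ from that of $\omega$. There is a map $M$ such that $M(\omega)$ has law $P$ and $E\|M(\omega)-\omega\|^2\le d$. One may take the triangular quantile map, which depends measurably on $P$.
\item \emph{Vitale} \cite{vitale96}. A bounded, centered, real Gaussian process satisfies $E\exp\sup_u(X_u-\frac12\var X_u)\le\exp E\sup_uX_u$.
\end{itemize}

\subsubsection{Coupling the users}
Write $z_i=z_i^{(0)}+z_i^{(1)}+z_i^{(2)}$, with independent parts of variance $1/3$. The part of user $i$'s fading with spectrum $S\,1\{S\le\theta\}$, arranged as an $n\times N$ matrix, is $\bm R^{1/2}\bm\xi_i$. Here $\bm\xi_i$ is standard Gaussian, and the Toeplitz matrix $\bm R$ has norm at most $\theta$ and diagonal entries at most one. Define
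\begin{equation}
 \omega_i=(\bm\xi_i,\sqrt3z_i^{(0)}),\qquad Z_i=z_i^{(1)},\qquad T=(U,W,F,\bH_\theta,z^{(2)}).
\end{equation}
The inputs are functions of $T$, as is $Y^\theta(t)=\bH_\theta(t)\bx(t)+z^{(2)}(t)$. The pairs $(\omega_i,Z_i)$ are independent of each other and of $(U,W,\bH_\theta,z^{(2)})$. Hence
\begin{equation}
 \sum_i\big[I(\omega_i;T)+I(Z_i;T,\omega_i)\big]=\sum_iI(\omega_i,Z_i;T)\le H(F|U)\le nr. \label{budget}
\end{equation}

We now build a new joint distribution. Draw $T$ from its original law. Independently, draw one standard Gaussian $\omega=(\bm\xi,\sqrt3z^{(0)})$, and put $\Theta=(T,\omega)$. Set $\omega_i=M_{i,T}(\omega)$, where $M_{i,T}$ is Talagrand's map to the conditional law of $\omega_i$ given $T$. Finally draw each $Z_i$ from its original conditional law given $(T,\omega_i)$, independently over $i$ given $\Theta$.

Each triple $(T,\omega_i,Z_i)$ has its original law, so each decoder has its original error probability. By Fano's inequality, a reliable sequence of codes with sum rate $\mathsf R$ satisfies
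\begin{equation}
 n\mathsf R\le I(W;F,Y|U)+o(n) \label{fano}
\end{equation}
in the new system, in which we work from now on. By \eqref{budget}, $E\sum_i\|\omega_i-\omega\|^2\le nr$. Also, the conditional law of $Z=(Z_i)$ given $\Theta$ has mean relative entropy at most $nr$ from $\mathcal{CN}(0,\bI/3)$.

The outputs are
\begin{equation}
 y_i(t)=y_0(t)+D_{it}+Z_{it}+Y_i^\theta(t), \label{decomp}
\end{equation}
where, with $[\cdot]_t$ denoting row $t$,
\begin{align}
 y_0(t)&=[\bm R^{1/2}\bm\xi]_t\,\bx(t)+z^{(0)}(t),\\
 D_{it}&=[\bm R^{1/2}(\bm\xi_i-\bm\xi)]_t\,\bx(t)+z_i^{(0)}(t)-z^{(0)}(t).
\end{align}
Both $y_0$ and $D$ are functions of $\Theta$. Since $\omega$ is independent of $T$,
\begin{equation}
 I(T;y_0)\le n\log(1+3\rho). \label{common}
\end{equation}

\subsubsection{The width of the perturbations}
Let $J$ consist of the integers $p_t=\lceil\|\bx(t)\|^2\rceil$ and $a=\lceil(\sum_i\|\omega_i-\omega\|^2)^{1/2}\rceil$. A nonnegative integer variable with mean $m$ has entropy at most $1+\log(1+m)$, so $H(J)\lesssim n$ for large $n$. The matrix $D$ lies in the compact set $\mathcal D_J$ of all $K\times n$ matrices with entries $[\bm R^{1/2}\bm u_i]_t\,\bx_t+v_{it}$, where
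\begin{equation}
 \sum_i\|\bm u_i\|_F^2\le a^2,\qquad\|v\|_F\le a,\qquad\|\bx_t\|^2\le p_t .
\end{equation}
Fix $J$, let $p=\sum_tp_t$, and let $Z'$ be a standard Gaussian $K\times n$ matrix. We claim that
\begin{equation}
 w(J):=E\sup_{D\in\mathcal D_J}\re\langle D,Z'\rangle\lesssim a\sqrt{(\theta+K)(n+p)}. \label{width}
\end{equation}

The term $v$ contributes at most $a\sqrt{Kn}$. Maximizing the other term over the $\bx_t$ leaves
\begin{equation}
 \sum_t\sqrt{p_t}\,\Big\|\sum_i\overline{Z'_{it}}[\bm R^{1/2}\bm u_i]_t\Big\|. \label{vec}
\end{equation}
For $u=(u_1,\dots,u_K)$ with $u_i\in\mathbb C^n$, define
\begin{equation}
 X_t(u)=\sqrt{p_t}\sum_i\overline{Z'_{it}}[\bm R^{1/2}u_i]_t,\qquad\Omega=\sup_{\|u\|\le1}\sum_t|X_t(u)| .
\end{equation}
If $\bm\zeta\in\mathbb C^N$ is standard Gaussian, then $\|\bm y\|=\frac2{\sqrt\pi}E|\bm y\bm\zeta|$ for every row vector $\bm y$. Applying this with $u_i=\bm u_i\bm\zeta$ shows that \eqref{vec} is at most $\frac2{\sqrt\pi}a\Omega$. This step removes the dependence on $N$.

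The processes $X_t(\cdot)$ are independent over $t$ and symmetric. Apply symmetrization and the contraction principle \cite[Lemma~6.3, Theorem~4.12]{LT91} to their real and imaginary parts. This gives
\begin{equation}
 E\Omega\lesssim\sup_{\|u\|\le1}\sum_tE|X_t(u)|+E\sup_{\|u\|\le1}\Big|\sum_tX_t(u)\Big| .
\end{equation}
By Cauchy--Schwarz and $\|\bm R\|\le\theta$, the first term is at most $\sqrt{p\theta}$. The second is the mean norm of a Gaussian vector with total variance $K\sum_tp_t\bm R_{tt}\le Kp$. This proves \eqref{width}. Since $Ea^2\le2nr+2$ and $Ep\le n(\rho+1)$, we get
\begin{equation}
 Ew(J)\lesssim n\sqrt{r(\theta+K)}+o(n). \label{Ew}
\end{equation}

\subsubsection{The information in the perturbations}
Let $\varphi$ be the $\mathcal{CN}(0,\sigma^2\bI)$ density on $K\times n$ matrices. Let $\tilde Z$ be any noise whose conditional law given $\Theta$ has mean relative entropy at most $nr$ from $\varphi$. Vitale's inequality, applied to the process $2\re\langle D,Z'\rangle/\sigma$, gives
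\begin{equation}
 \mathcal W_J:=\int\sup_{D\in\mathcal D_J}\varphi(y-D)\,dy
 =E\exp\sup_{D\in\mathcal D_J}\left(\frac{2\re\langle D,Z'\rangle}\sigma-\frac{\|D\|_F^2}{\sigma^2}\right)\le\me^{2w(J)/\sigma}.
\end{equation}
Use $\sup_{D\in\mathcal D_J}\varphi(y-D)/\mathcal W_J$ as the reference output density given $J$ in the variational upper bound on mutual information. At $y=D+\tilde Z$ this density is at least $\varphi(\tilde Z)/\mathcal W_J$. Therefore
\begin{equation}
 I(\Theta;D+\tilde Z)\le H(J)+nr+\frac2\sigma Ew(J)
 \lesssim n\left(1+r+\frac{\sqrt{r(\theta+K)}}\sigma\right)+o(n). \label{info}
\end{equation}

\subsubsection{Proof of \eqref{ca} and \eqref{cc}}
By \eqref{decomp} and the chain rule,
\begin{equation}
 I(W;F,Y|U)\le I(W;Y^\theta|U)+H(F|U)+I(T;y_0)+I(\Theta;D+Z).
\end{equation}
Use \eqref{fb}, \eqref{common}, \eqref{info} with $\sigma^2=1/3$, and $r\le\sqrt{rK}$. The last three terms are then $\lesssim n(1+\sqrt{r(\theta+K)})+o(n)$.

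The first term depends only on the law of $T$, so it can be evaluated in the original system. There $z^{(2)}(t)$ is independent of the current input, the fading, and the past. As in Theorem~\ref{single}, the term is at most $3\sum_tE\|\bH_\theta(t)\bx(t)\|^2$. Lemma~\ref{energy} and \eqref{fano} now give \eqref{ca}.

For \eqref{cc}, assume $\eps(\theta)>0$ and reveal $\bH_\theta$ to the receiver. The first term is then at most $\sum_tE\log\det(\bI+3\bm Q\bH^\dag\bH)$, where $\bH=\bH_\theta(t)$ and $\bm Q=E[\bx(t)\bx(t)^\dag|\bH]$. Let $\lambda=c(N+K)\eps(\theta)$, with $c$ from \eqref{opnorm}. Obtain $\bm B$ from $\bH^\dag\bH/\lambda$ by raising every eigenvalue below one to one. Since $\bH^\dag\bH\preceq\lambda\bm B$ and $\bm B\succeq\bI$,
\begin{equation}
 \log\det(\bI+3\bm Q\bH^\dag\bH)\le\log\det\bm B+\log\det(\bI+3\lambda\bm Q)
 \le K\big(\|\bH\|^2/\lambda-1\big)^++3\lambda\tr\bm Q .
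\end{equation}
By the tail bound \eqref{opnorm}, applied to $\bH_\theta$, the first term on the right has bounded mean. This proves \eqref{cc} without using \eqref{p4}.

\subsubsection{Proof of \eqref{cb}}
Let $Z'$ be standard Gaussian and independent of everything else, and put $\sigma^2=1+r\theta/K^2$. Then
\begin{equation}
 I(W;F,Y|U)\le nr+I(\Theta;D+\sigma Z')+h(Y-D-\sigma Z')-h(Z|\Theta).
\end{equation}
By \eqref{info}, the second term is $\lesssim nK$. By \eqref{budget}, $h(Z|\Theta)\ge nK\log(\pi\me/3)-nr$. By \eqref{decomp} and Lemma~\ref{energy}, the entries of $Y-D-\sigma Z'$ have average power $\lesssim\sigma^2+\gamma(\theta)/K$. The Gaussian entropy bound completes the proof.

\subsection{Proof of Theorem~\ref{general}}
\label{a_general}

\subsubsection{Upper bound}
For $\theta\ge K$ we have $K\eps(\theta)\le\gamma(\theta)$, because $K\le N$. Applying \eqref{ca} at $\max\{\theta,K\}$ therefore gives, for every $\theta\ge0$,
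\begin{equation}
 C\lesssim1+\sqrt{rK}+\sqrt{r\theta}+\gamma(\theta). \label{cd}
\end{equation}
Let $k$ be the largest integer in $[1,K]$ with $G(r/k)\ge k$, or let $k=0$ if there is none. Then $\Psi[G]\ge k\log2$. If $k=K$, optimizing $\theta$ in \eqref{cb} gives $C\lesssim\Psi[G]$. If $k<K$, some $\theta$ satisfies $r\theta/(k+1)+\gamma(\theta)<k+1$. Both $\sqrt{r\theta}$ and $\gamma(\theta)$ are then below $k+1$, and \eqref{cd} gives the claim.

\subsubsection{Choice of band}
Fix $k$, and write $b=b_k$ and $G=G(b)$. If $G<8b$, then $k\log(1+G/k)\le8$ and there is nothing to prove. Otherwise it suffices, by Lemma~\ref{ach}, to find filters with $g\gtrsim G/\ell^3$.

Put $\theta=G/(2b)\ge4$, so that $\gamma(\theta)\ge G/2$ by \eqref{G}. Partition $\{S>\theta\}$ according to the largest power of two $m\le\min\{S,N\}$. There are $O(\ell)$ classes, so some class $E_0$ has $m\int_{E_0}S\gtrsim G/\ell$. Let $E$ be a set of measure $\min\{|E_0|,b/m\}$ on which $S$ takes its largest values. Put $s=\operatorname{ess\,inf}_ES$ and $M=\int_ES$. Then
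\begin{equation}
 s\ge\max\{m,\theta\},\qquad S\le s\ \text{a.e.\ off }E,\qquad s|E|\le M\le1,\qquad mM\gtrsim G/\ell .
\end{equation}
The last inequality is clear if $|E|=|E_0|$. Otherwise $mM\ge m\theta|E|=G/2$.

\subsubsection{Choice of filters}
We use a standard analytic cut-off. Let $\mathcal F$ be analytic in the disc, with real part the Poisson integral of $1_E$ and with $\mathcal F(0)=|E|$. Put $\Phi_0=\mathcal F/(1+\mathcal F)$. Then
\begin{equation}
 |\Phi_0|^2\le\re\Phi_0\le1,\qquad\re\Phi_0\ge\tfrac12\ \text{on }E,\qquad0\le\Phi_0(0)\le|E| .
\end{equation}
In particular, $\int|\Phi_0|^2\le|E|$. Kolmogorov's weak-type inequality for conjugate functions \cite[Ch.~III]{garnett} gives $|\{|\Phi_0|>u\}|\lesssim|E|/u$. Hence $\int|\Phi_0|\lesssim|E|\log(1/|E|)$, where we used $|E|\le1/4$.

Let $\Phi=\Phi_0-\Phi_0(0)$. Let $\psi$ be the outer function with $|\psi|^2=|\Phi|$ \cite[Ch.~II]{garnett}, and let $\kappa=\Phi/\psi$. Both filters are causal, $\kappa$ is strictly causal, and $|\kappa|^2=|\Phi|$. We have $\re\int\Phi S\ge M/2-|E|\ge M/4$. Integrating over $E$ and its complement separately gives
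\begin{equation}
 \int|\Phi|^2(S+m)\lesssim M,\qquad\int|\Phi|(S+m)\lesssim M\log\frac1{|E|},\qquad\int|\Phi|\lesssim|E|\log\frac1{|E|}.
\end{equation}
Since $|E|\le b/m\le1$, we have $(m/b)|E|\log^2(1/|E|)\lesssim\log^2(\me m/b)\lesssim\ell^2$. Thus $Q\lesssim M\ell^2$ in \eqref{gain}, and $g\gtrsim mM/\ell^2\gtrsim G/\ell^3$.

\subsection{Proof of Theorem~\ref{peak}}
\label{a_peak}

\subsubsection{Filters for a peak}
Write $d$ for the distance from $f$ to $f_0$, and put $\zeta=\me^{-2\pi\mathrm i(f-f_0)}$. For $\tau\ge1$, the causal filter $P_\tau=1/(1+\tau(1-\zeta))$ has positive real part, and $|P_\tau|\asymp(1+\tau d)^{-1}$. For $1\le\sigma\le\tau$ and a fixed $0<a<1$, take
\begin{equation}
 \psi=P_\sigma,\qquad\kappa=\zeta P_\sigma P_\tau^a,\qquad\Phi=\zeta P_\sigma^2P_\tau^a. \label{filters}
\end{equation}
We have $|\arg P_\tau^a|\le a\pi/2$ and $|\zeta P_\sigma^2-1|\lesssim\sigma d$. So there is a constant $c_a\in(0,1)$ such that
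\begin{equation}
 \re\Phi\gtrsim(1+\tau d)^{-a}\qquad\text{for }d\le c_a/\sigma. \label{pos}
\end{equation}
Summing \eqref{P1} over dyadic ranges of $d$, and also using $\int S=1$, gives
\begin{equation}
 \int_{d>c_a/\sigma}|\Phi|S\lesssim(\sigma/\tau)^a\min\{1,(L/\sigma)^{1-\alpha}\}. \label{tail}
\end{equation}

If $\alpha>0$, let $\tau\ge L$ and $a=1-\alpha/2$. If $\alpha=0$, let $\tau=L$ and $a=1/2$. Put $M=(L/\tau)^{1-\alpha}$ and $\sigma=\tau/B$, where $B\ge1/c_a$ is a large constant and $L\ge B$. By \eqref{P2} and \eqref{pos}, the range $d\le c_a/\sigma$ contributes $\gtrsim M$ to $\re\int\Phi S$. The tail \eqref{tail} is $\lesssim B^{-\alpha/2}M$ if $\alpha>0$, and $\lesssim B^{-1/2}M$ if $\alpha=0$. Fixing $B$ large enough gives $|\int\Phi S|\gtrsim M$.

Each of $|\psi|^2$, $|\kappa|^2$, and $|\Phi|^2$ is now $\lesssim(1+\tau d)^{-2}$. This function has integral $\lesssim1/\tau$, and by \eqref{P1} its integral against $S$ is $\lesssim M$. Hence \eqref{gain} gives
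\begin{equation}
 g\gtrsim\frac{mM^2}{(M+m/\tau)\,(1+m/(b\tau))}. \label{gpeak}
\end{equation}

\subsubsection{Lower bound}
Define
\begin{equation}
 b_0=(r/L)^{1/(2-\alpha)},\qquad k_0=Lb_0^{1-\alpha}=r/b_0=(r^{1-\alpha}L)^{1/(2-\alpha)} .
\end{equation}
The hypotheses give $b_0\lesssim1$ and $1\le k_0\lesssim K$. Take $k=\min\{K,\lceil k_0\rceil\}$, so that $k\asymp k_0$ and $b=b_k\asymp b_0$.

If $\alpha>0$, use $m=N$ and $\tau=L/b$. Then $M=b^{1-\alpha}$ and $m/\tau\asymp b\le M$. If $\alpha=0$, use $m=\min\{N,\lceil bL\rceil\}\asymp bL$ and $\tau=L$. In both cases \eqref{gpeak} gives $g\gtrsim Lb^{1-\alpha}\asymp k$. Lemma~\ref{ach} then gives $1+C\gtrsim k_0$.

\subsubsection{Upper bound}
Apply \eqref{P1} to $E=\{S>\theta\}$, using $\theta|E|\le\eps(\theta)$. For $\alpha>0$ this gives
\begin{equation}
 \eps(\theta)\le A(AL/\theta)^{(1-\alpha)/\alpha}, \label{epsb}
\end{equation}
and for $\alpha=0$ it gives $\eps(AL)=0$. Take $\theta=ALb_0^{-\alpha}$. Then $K\lesssim\theta$, $r\theta\asymp k_0^2$, and $(N+K)\eps(\theta)\lesssim Lb_0^{1-\alpha}=k_0$. Now \eqref{cc} gives $C\lesssim k_0$.

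\subsection{Proof of Theorem~\ref{jakes_thm}}
\label{a_jakes}

Fix $b\le1$ and put $X=Nb/L$.

\subsubsection{Upper bound}
By \eqref{epsb}, $\eps(\theta)\lesssim L/\theta$. Since $\gamma(\theta)=\int_0^N\eps(\max\{\theta,u\})\,du$, we have $\gamma(\theta)\lesssim\min\{N,NL/\theta\}$. For $\theta\le N$ we also have $\gamma(\theta)\lesssim L\log(\me N/\theta)$. In \eqref{G}, take $\theta=0$, $\theta=\sqrt{NL/b}$, or, when $X\ge1$, $\theta=L/b$. These choices show that $G(b)\lesssim G_J(b)$. Because $S\ge L/\pi$ on its support and $K\le L$, \eqref{absorb} applies. Theorem~\ref{general} then gives $1+C\lesssim1+\Psi[G_J]$.

\subsubsection{Lower bound}
By Lemma~\ref{ach}, it suffices to obtain $g\gtrsim G_J(b)$. We use $m=N$ and a large constant $X_0$.

If $X\le X_0$, use \eqref{gpeak} with $\tau=\max\{L,N/b\}$. Then $N/\tau\lesssim M$, and $g\gtrsim NM=\min\{N,\sqrt{NLb}\}\ge G_J(b)$.

If $X>X_0$, use \eqref{filters} with $a=1/2$, $\sigma=N/b$, and $\tau=X\sigma=N^2/L$. Note that $\sigma\ge L$ and $\sqrt{L/\tau}=L/N$. For $0<d<1/L$ we have $S(f_0-d)\gtrsim\sqrt{L/d}$. By \eqref{pos}, the range $d\le c_a/\sigma$ contributes to $\re\int\Phi S$ at least a constant times
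\begin{equation}
 \int_{1/\tau}^{c_a/\sigma}(\tau u)^{-1/2}\sqrt{L/u}\,du=\frac LN\log(c_aX).
\end{equation}
The tail \eqref{tail} is $\lesssim L/N$. For $X_0$ large enough, it follows that $|\int\Phi S|\gtrsim(L/N)\log X$. Direct integration and \eqref{P1} give
\begin{equation}
 \int|\Phi|^2S\lesssim\frac LN,\qquad
 \int|\Phi|^2\le\int|\kappa|^2\lesssim\frac{\log X}\tau,\qquad
 \int|\psi|^2(S+N)\lesssim\sqrt{\frac L\sigma}+\frac N\sigma\lesssim b .
\end{equation}
Thus $Q\lesssim(L/N)\log X$ and $g\gtrsim L\log X\gtrsim G_J(b)$.

Finally, let $r=1$ and $K=\lfloor L\rfloor$. For $L\le N\le L^2$, the maximum defining $\Psi[G_J]$ is attained up to a constant factor at $k\asymp(NL)^{1/3}$. For $N\ge L^2$, it is attained up to a constant factor at $k=K$. This gives \eqref{jex}.

\end{document}
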